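\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pres}{\mathsf{Pres}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}

\title{Narain Gupta's three normal subgroup problem\\ and limits over presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the subgroup $F\cap(1+\mathbf{rst})$ for arbitrary normal
subgroups $R,S,T$ of a free group $F$. Modulo an explicit subgroup built from
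commutators it is a limit over free presentations, and we compute this limit
rationally in terms of group homology.
\end{abstract}

\section{Introduction}

Let $F$ be a free group and $\mathbf f$ the augmentation ideal of $\Z[F]$. A
normal subgroup $R$ of $F$ gives the two-sided ideal $\mathbf r=(R-1)\Z[F]$,
and every product of such ideals cuts out a normal subgroup of $F$. The powers
of $\mathbf f$ cut out the lower central series, and the products
$\mathbf r\mathbf f^n$ are the subject of Fox's problem; see \cite{Gupta} for
both. For two factors the answer is due to Enright \cite{Enright} and to
Bergman and Dicks \cite{BD}:
\begin{equation}\label{eq:two}
 F\cap(1+\mathbf{rs})=(R\cap S)'.
\end{equation}
The next case, the identification of
\[
 D=F\cap(1+\mathbf{rst})
\]
for arbitrary normal subgroups $R,S,T$, is known as Narain Gupta's three
normal subgroup problem \cite{Gupta,MP}.

Throughout the paper we write
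\begin{gather*}
 U=R\cap S,\qquad V=S\cap T,\qquad L=R\cap T,\qquad K=R\cap S\cap T,\\
 K^U=K\cap U',\qquad K^V=K\cap V',\qquad N=K^U\cap K^V=U'\cap V'.
\end{gather*}
The classical candidate for $D$ is
\[
 I=\sqrt{I_0},\qquad I_0=[N,L]\,(K^U)'\,(K^V)'.
\]
Here the isolator $\sqrt B$ is the set of elements having a positive power in
$B$. Since $F/U'$ and $F/V'$ are torsion-free and $N/I_0$ is abelian, the
isolator of any subgroup between $I_0$ and $N$ is a subgroup of $N$.

Special triples were settled by C.~K.~Gupta \cite{CKGupta} and St\"ohr
\cite{Stohr}; for instance, $F\cap(1+\mathbf{fsf})=\sqrt{[S',F]}$. The
closest earlier work is that of Mikhailov and Passi \cite{MP}. They described
$D$ completely when $R\subseteq T$ and the third and fourth integral homology
groups of $R/(R\cap S)$ are torsion, and they discovered that the third
homology plays an essential part in the problem. We know of no result covering
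triples in general position.

For such triples two further families of commutators are needed. We use the
conventions ${}^fk=fkf^{-1}$ and $[f,k]=fkf^{-1}k^{-1}$, and we put
\[
 P=\{(r,t)\in R\times T\mid r^{-1}t\in S\}.
\]
Let $J_0$ be generated by $I_0$ and the elements
\begin{gather}
 [{}^ra,{}^tk]\,[a,k]^{-1},\qquad [{}^rk,{}^tb]\,[k,b]^{-1},\label{eq:gen1}\\
 [k,k']\,[{}^rk,{}^tk']^{-1}\,[{}^{t'}k,{}^{r'}k']^{-1}\,
 [{}^{rt'}k,{}^{tr'}k'],\label{eq:gen2}
\end{gather}
where $a\in K^V$, $b\in K^U$, $k,k'\in K$ and $(r,t),(r',t')\in P$. Then
$J=\sqrt{J_0}$ is a normal subgroup of $F$.

What separates $J$ from $D$ is a limit. Put $G=F/K$, and let $\Pres(G)$ be the
category of epimorphisms from free groups onto $G$. The images of $R,S,T$ in
$G$ pull back to every presentation, so $F/J$ is a functor on $\Pres(G)$. By
\cite[Lemma~1]{M26}, the limit of a group-valued functor on $\Pres(G)$ is the
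equalizer of the two maps induced by the inclusions
$i_0,i_1\colon F\to F*F$. Limits of this kind were used to describe group
homology in \cite{EM,IM}, and to describe the dimension quotients in
\cite{M26}. Let $\widetilde J\subseteq F*F$ be the subgroup $J$ formed for the
preimages of $R,S,T$ under the folding map $F*F\to F$.

\vspace{.3cm}
\noindent{\bf Main Theorem.} {\it For all normal subgroups $R,S,T$ of a free
group $F$,
\[
 F\cap(1+\mathbf{rst})
 =\{w\in F\mid i_1(w)\,i_0(w)^{-1}\in\widetilde J\,\}.
\]
Moreover $J\subseteq D$ and
\[
 D/J\cong\Lim_{\Pres(G)}\ F/J.
\]
This is a torsion-free abelian group which depends only on $G$ and the images
of $R,S,T$ in it.}
\vspace{.3cm}

Theorem~\ref{thm:homology} computes $(D/J)\otimes\Q$, again for all $R,S,T$,
from the homology of sections of $G$. As $D/J$ is torsion-free, this gives its
rank and decides whether $D=J$. Two cases have a closed form. All homology is
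taken with rational coefficients, and we put
\[
 \Gamma=L/K,\qquad E_U=H_1(U/K),\qquad E_V=H_1(V/K),\qquad E=E_U\otimes E_V.
\]
Suppose first that $RS\cap ST=LS$, as happens whenever one of the three
subgroups contains another. Then $J=I$ and
\begin{equation}\label{eq:distributive}
\begin{split}
 (D/I)\otimes\Q\cong{}&
 H_3(\Gamma)\otimes(\Lambda^2E_U\oplus\Lambda^2E_V)\\
 &\oplus\ H_2(\Gamma)\otimes(E_U\oplus E_V)\otimes E\
 \oplus\ H_1(\Gamma)\otimes\operatorname{Sym}^2E.
\end{split}
\end{equation}
For $R\subseteq T$ only $H_3(R/(R\cap S))\otimes\Lambda^2E_V$ survives. This
makes the role of the third homology found in \cite{MP} exact, and it shows
that no condition on the fourth homology is required. At the other extreme,
suppose that $U=V=L$. Then $(RS\cap ST)/S$ is abelian, and its rationalization
$\pi$ satisfies
\begin{equation}\label{eq:generic}
 (D/J)\otimes\Q\cong(\pi\otimes\Lambda^4\pi)\oplus
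 (\Lambda^2\pi\otimes\Lambda^3\pi).
\end{equation}
In this situation $J/I$ can have infinite rank even when $F$ has rank two.

The proof rests on the observation of \cite{M26} that the difference of the
two copies of a word in $F*F$ is its Fox derivative, read in the relation
module of the coproduct. We carry this formula to second order. The main
Theorem is proved in Section~2, and the limit is computed in Section~3.

\section{Proof of the main Theorem}

We follow the plan of \cite{M26}: membership in the ideal is translated into a
condition on Fox derivatives, and that condition forces the two copies of a
word to agree modulo commutators. The second derivative below is a form of the
triangular representations used in \cite{Lewin,GP}. The additional ingredient
is Lemma~\ref{lem:free}, which produces the elements \eqref{eq:gen1} and
\eqref{eq:gen2}.

We first record some elementary facts. The groups $\Gamma$, $U/K$ and $V/K$
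generate their direct product in $G$, because $U\cap V=K=L\cap UV$. Let $P^*$
be the image of $P$ under the flip of $F\times F$, and put
\[
 P_0=\{(l,l')\in L\times L\mid l^{-1}l'\in K\}.
\]
Both $P$ and $P^*$ contain and normalize $P_0$. Also $[P,P^*]\subseteq P_0$,
since $[r,t']$ and $[t,r']$ lie in $L$ and are congruent modulo $S$ when
$(r,t),(r',t')\in P$. Thus $PP^*$ is a group. The first projections of $P$ and
$P^*$ are $R_1=R\cap ST$ and $T_1=T\cap RS$, and $R_1\cap T_1=L$. The first
projection induces isomorphisms
\begin{equation}\label{eq:groups}
 \overline\Gamma:=P/(U\times V)\cong R_1/U,\qquad
 \Theta:=PP^*/(UV\times UV)\cong R_1T_1/UV.
\end{equation}
The first is clear. For the second, note that $UV\times UV\subseteq PP^*$, and
suppose that $(r,t)(t',r')$ has first coordinate $1$. Then $r\in L$, $t\in rV$
and $r'\in r^{-1}U$, so $tr'\in UV$.

A module will mean a left $\Q[G]$-module. The group $F\times F$ acts on a
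tensor product $X\otimes Y$ factorwise, and $X\otimes_LY$ denotes the
coinvariants of the diagonal action of $L$. By the above, $P$ and $P^*$ act on
$X\otimes_LY$ by commuting operators. We write $\tau$ for the flip of tensor
factors and $x\wedge y=x\otimes y-y\otimes x$. A tensor $\xi$ is \emph{skew}
if $\tau\xi=-\xi$.

A \emph{marked module} is a module $X$ with submodules $X^U\supseteq(U-1)X$
and $X^V\supseteq(V-1)X$. Morphisms preserve these submodules. Put
\[
 X^N=X^U\cap X^V,\quad X_U=X/X^U,\quad X_V=X/X^V,\quad X_{UV}=X/(X^U+X^V).
\]
A free module with $X^U=(U-1)X$ and $X^V=(V-1)X$ is called \emph{standard}.
It is free over $\Gamma\times U/K\times V/K$. Hence $X^N=(U-1)(V-1)X$, and
both $X^N$ and $X/X^N$ are free over $\Gamma$. More generally, $X$ is
\emph{admissible} if it is a direct sum of copies of $\Q[G]$, in each of which
$X^U$ is either standard or the whole module, and likewise $X^V$.

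For marked modules $X,Y$, let $\cJ(X,Y)\subseteq X\otimes_LY$ be spanned by
the images of
\begin{equation}\label{eq:J}
\begin{gathered}
 X^N\otimes Y,\qquad X\otimes Y^N,\qquad X^U\otimes Y^U,\qquad
 X^V\otimes Y^V,\\
 (1-p)(X^V\otimes Y+X\otimes Y^U),\qquad
 (1-q)(X^U\otimes Y+X\otimes Y^V),\\
 (1-p)(1-q)(X\otimes Y),
\end{gathered}
\end{equation}
where $p\in P$ and $q\in P^*$. This is a functor of both variables, and
$\tau\cJ(X,Y)=\cJ(Y,X)$.

\begin{lemma}\label{lem:free}
If $X$ is admissible, then for every marked module $Y$ the sequence
\begin{multline}\label{eq:four}
 0\to\cJ(X,Y)\to X\otimes_LY\to
 (X_U\otimes Y_V)_P\oplus(X_V\otimes Y_U)_{P^*}\\
 \to(X_{UV}\otimes Y_{UV})_{PP^*}\to0
\end{multline}
is exact, the last map being the difference of the projections. If $X$ is
standard, then $X\otimes_LY$ is, naturally in $Y$, a direct sum of copies of
$Y$, and $\cJ(X,Y)$ is obtained by taking one of $Y,Y^U,Y^V,Y^N$ in each copy.
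\end{lemma}

\begin{proof}
Every space in \eqref{eq:J} maps to zero in both middle summands, so
\eqref{eq:four} is a complex. We may assume that $X=\Q[G]$. If $X^U=X$, then
$X_U=X_{UV}=0$. The kernel of the remaining projection is spanned by
$X^V\otimes Y$, $X\otimes Y^U$ and the spaces $(1-q)(X\otimes Y)$, all of
which occur in \eqref{eq:J}. The case $X^V=X$ is symmetric.

Let $X$ be standard. Choose $p_\alpha\in P$ whose first coordinates form a
transversal of $L$ in $R_1$, and $q_\beta\in P^*$ whose first coordinates form
a transversal of $L$ in $T_1$, with $p_0=q_0=1$. Let $g_\gamma$ be a
transversal of $R_1T_1$ in $F$. By \eqref{eq:groups}, the groups acting in
\eqref{eq:four} act freely on the bases of the first tensor factors. So the
last three terms of the sequence are
\[
 \bigoplus_{\alpha,\beta,\gamma}p_\alpha q_\beta(g_\gamma\otimes Y),\quad
 \bigoplus_{\beta,\gamma}q_\beta(g_\gamma\otimes Y_V)\oplus
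 \bigoplus_{\alpha,\gamma}p_\alpha(g_\gamma\otimes Y_U),\quad
 \bigoplus_\gamma g_\gamma\otimes Y_{UV}.
\]
Replace $p_\alpha$ by $1-p_\alpha$ for $\alpha\ne0$, and $q_\beta$ by
$1-q_\beta$ for $\beta\ne0$. As these operators commute, the three terms
become a direct sum of the complexes
\[
\begin{array}{llll}
 Y\to0&(\alpha\ne0,\ \beta\ne0),\qquad&Y\to Y_V&(\alpha=0,\ \beta\ne0),\\
 Y\to Y_U&(\alpha\ne0,\ \beta=0),&Y\to Y_V\oplus Y_U\to Y_{UV}&
 (\alpha=\beta=0).
\end{array}
\]
They are exact except on the left. The kernels there are
\[
 (1-p_\alpha)(1-q_\beta)(g_\gamma\otimes Y),\quad
 (1-q_\beta)(g_\gamma\otimes Y^V),\quad
 (1-p_\alpha)(g_\gamma\otimes Y^U),\quad g_\gamma\otimes Y^N,
\]
and they lie in $\cJ(X,Y)$. Both assertions follow.
\end{proof}

Fix a basis of $F$. Let $C_0=\Q[G]$, and let $C_1$ be the free module with one
generator $e_x$ for each basis element $x$. Give both the standard marking.
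Define $\partial\colon C_1\to C_0$ by $\partial e_x=x-1$, and mark
$M=\ker\partial$ by $M^U=M\cap C_1^U$ and $M^V=M\cap C_1^V$. The complex
\[
 C=(M\to C_1\to C_0),
\]
placed in degrees $2,1,0$, is a resolution of $\Q$.

Define $z\colon F\to C_1$ and $\psi\colon F\to C_1\otimes C_1$ by $z(x)=e_x$
and $\psi(x)=\frac12e_x\otimes e_x$ on the basis, and by
\[
 z(fg)=z(f)+fz(g),\qquad
 \psi(fg)=\psi(f)+f\psi(g)+z(f)\otimes fz(g).
\]
These maps exist because the two rules define a group law on
$C_1\times(C_1\otimes C_1)\times G$. Thus $z(f)$ is the vector of Fox
derivatives of $f$, and $\partial z(f)=f-1$. We use the Magnus embedding
theorem \cite[Chapter~I]{Gupta} in the following form: $z$ induces an
isomorphism $K_{ab}\otimes\Q\cong M$, and for every normal subgroup
$B\supseteq K$ and every $w\in F$,
\begin{equation}\label{eq:magnus}
 w\in B'\iff z(w)\in(B-1)C_1.
\end{equation}
In particular, $M^U$, $M^V$ and $M^N$ are spanned by $z(K^U)$, $z(K^V)$ and
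$z(N)$.

Put $\lambda(f)=\psi(f)-\frac12z(f)\otimes z(f)$. Then $\lambda$ vanishes on
the basis and
\begin{equation}\label{eq:product}
 \lambda(fg)=\lambda(f)+f\lambda(g)+\tfrac12\,z(f)\wedge fz(g),
\end{equation}
so its values are skew. For $f\in F$ and $k\in K$ this gives
\begin{equation}\label{eq:comm}
 \lambda([f,k])=(f-1)\lambda(k)+z(f)\wedge fz(k)+\tfrac12\,z(k)\wedge fz(k).
\end{equation}
In particular $\lambda([k,k'])=z(k)\wedge z(k')$ for $k,k'\in K$. From now on,
the values of $\psi$ and $\lambda$ are read in $C_1\otimes_LC_1$.

\begin{lemma}\label{lem:criterion}
One has
\[
 D=\{w\in N\cap L'\mid\lambda(w)\in\cJ(C_1,C_1)\}.
\]
Moreover, for $w\in K\cap L'$,
\begin{equation}\label{eq:boundary}
 (1\otimes\partial)\lambda(w)=z(w)\otimes1\quad\text{in }C_1\otimes_LC_0.
\end{equation}
\end{lemma}

\begin{proof}
The ideal $\mathbf{rst}$ lies in $\mathbf{rs}$, $\mathbf{st}$ and
$\mathbf{rt}$, so $D\subseteq N\cap L'$ by \eqref{eq:two}. Let $w\in L'$, and
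write $w-1=\sum_im_i(l_i-1)(l_i'-1)$ with $m_i\in\Z$ and $l_i,l_i'\in L$.
Extending $z$ and $\psi$ linearly, we obtain
\begin{equation}\label{eq:second}
\begin{gathered}
 z(w)=\sum_im_i(l_i-1)z(l_i'),\\
 \psi(w)=\sum_im_i\,z(l_i)\otimes l_iz(l_i')
 =-\sum_im_i\,z(l_i^{-1})\otimes z(l_i').
\end{gathered}
\end{equation}
Hence $(\partial\otimes1)\psi(w)=-1\otimes z(w)$ in $C_0\otimes_LC_1$. If also
$w\in K$, then $\partial z(w)=0$, and \eqref{eq:boundary} follows because
$\lambda(w)$ is skew.

Let $I(B)$ denote the augmentation ideal of $\Q[B]$, and let $*$ be the
antipode of $\Q[F]$. Choose free bases $(r_\mu)$ of $R$ and $(t_\nu)$ of $T$.
The elements $r_\mu^{-1}-1$ form a basis of $\mathbf r$ as a right
$\Z[F]$-module, and the elements $t_\nu-1$ form a basis of $\mathbf t$ as a
left module. Therefore
\[
 \mathbf{rt}/\mathbf{rst}=
 \bigoplus_{\mu,\nu}(r_\mu^{-1}-1)\,\Z[F/S]\,(t_\nu-1),
\]
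and this group is torsion-free. The map
\[
 \bigl(I(R)\otimes I(T)\bigr)_P\longrightarrow
 (\mathbf{rt}/\mathbf{rst})\otimes\Q,\qquad a\otimes b\longmapsto a^*b,
\]
is injective. Indeed, on the summand with index $(\mu,\nu)$ it is induced by
the injection $P\backslash(R\times T)\to F/S$, $(r,t)\mapsto r^{-1}tS$.

A transversal of $R$ in $F$ shows that $I(R)$ is a direct summand of the left
$\Q[R]$-module $I(F)$, and the same holds for $T$. So
$(I(R)\otimes I(T))_P$ also embeds in
\[
 \bigl(I(F)\otimes I(F)\bigr)_P=(C_1\otimes C_1)_P,
\]
where $f-1$ corresponds to $z(f)$. Apply the two embeddings to
$\sum_im_i(l_i^{-1}-1)\otimes(l_i'-1)$. By \eqref{eq:second}, an element
$w\in L'$ lies in $D$ if and only if $\psi(w)$ vanishes in
$(C_1\otimes C_1)_P$.

For $w\in N$ we have $z(w)\in C_1^N$, so $\psi(w)$ may be replaced by
$\lambda(w)$ in this condition. A skew tensor vanishes in the $P$-coinvariants
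if and only if it vanishes in the $P^*$-coinvariants. Lemma~\ref{lem:free} now
gives the description of $D$.
\end{proof}

Write $\sigma(x\otimes y)=(-1)^{|x||y|}y\otimes x$ for the flip of the tensor
square of a complex. Superscripts $+$ and $-$ will denote its eigenspaces. The
next lemma is a form of the known projectivity of $\Lambda^2M$ away from the
prime $2$; compare \cite{KS}.

\begin{lemma}\label{lem:wedge}
The map $\lambda$ identifies $(K'/[K',L])\otimes\Q$ with the space of skew
elements of $C_1\otimes_LC_1$ killed by $1\otimes\partial$.
\end{lemma}

\begin{proof}
We have $(K'/[K',L])\otimes\Q=(\Lambda^2M)_L$, and on this space $\lambda$ is
induced by the inclusion $M\subseteq C_1$. The complex $(C\otimes C)^-$ is
exact, since $\sigma$ acts trivially on $H_*(C\otimes C)=\Q$. Its terms of
degree at most three are projective over $\Gamma$, so it is split exact over
$\Gamma$. Passing to coinvariants gives an exact sequence
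\[
 0\to(\Lambda^2M)_L\to C_1\otimes_LM\to
 (C_1\otimes_LC_1)\oplus(C_0\otimes_LM),
\]
whose last map is $(1+\tau,\ \partial\otimes1)$ up to signs. Since $C_1$ is
free, $C_1\otimes_LM$ is the kernel of $1\otimes\partial$ on
$C_1\otimes_LC_1$. A skew element of this kernel is killed by
$\partial\otimes1$ as well, and the lemma follows.
\end{proof}

Consider the following subspaces of $C_1\otimes_LC_1$, where images are
understood:
\begin{gather*}
 \cZ=\{\xi\in\cJ(C_1,C_1)\mid\xi\text{ is skew},\
 (1\otimes\partial)\xi\in M^N\otimes_LC_0\},\\
 \cB_0=(1-\tau)\cJ(M,M),\qquad
 \cB=\cB_0+(1-\tau)(M^N\otimes_LC_1).
\end{gather*}
Clearly $\cB\subseteq\cZ$. Comparison of \eqref{eq:J} with the definition of
$J_0$ shows that $\cB_0$ is spanned by the values of $\lambda$ on $[N,K]$,
$(K^U)'$, $(K^V)'$ and on the elements \eqref{eq:gen1} and \eqref{eq:gen2}.
All of these lie in $J_0\cap K'$.

\begin{lemma}\label{lem:linear}
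One has $J=\{w\in D\mid\lambda(w)\in\cB\}$, and $\lambda$ induces an
isomorphism
\[
 (D/J)\otimes\Q\cong\cZ/\cB.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:product}, $\lambda$ is a homomorphism on $N$ modulo $\cB_0$, and
$\lambda(w^m)=m\lambda(w)$ for $w\in K$. By \eqref{eq:comm},
\begin{equation}\label{eq:NL}
 \lambda([l,n])\equiv z(l)\wedge z({}^ln)\pmod{\cB_0}
 \qquad(l\in L,\ n\in N).
\end{equation}
So $\lambda(J)\subseteq\cB$. We also have $J\subseteq N\cap L'$, because
$F/L'$ is torsion-free. Lemma~\ref{lem:criterion} gives $J\subseteq D$ and
$\lambda(D)\subseteq\cZ$.

Suppose that $w\in D$ and $\lambda(w)\equiv(1-\tau)\eta$ modulo $\cB_0$, with
$\eta\in M^N\otimes_LC_1$. By \eqref{eq:boundary},
$(1\otimes\partial)\eta=z(w)\otimes1$. This equation holds already in
$M^N\otimes_LC_0$, as $C_0$ is free. The span of $z(L)$ is the kernel of the
surjection $C_1\to C_0/\Q[\Gamma]$ induced by $\partial$. Hence $\eta$ is a
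linear combination of tensors $z(n)\otimes z(l)$ with $n\in N$ and $l\in L$.
By \eqref{eq:NL}, there are $m\geq1$ and $j\in[N,L]$ with
$\lambda(w^mj)\in\cB_0$. Formula \eqref{eq:boundary} then gives $z(w^mj)=0$,
so $w^mj\in K'$. By Lemma~\ref{lem:wedge} and the description of $\cB_0$, a
power of $w^mj$ lies in $J_0$. Thus $w\in J$.

It remains to prove that $\lambda(D)$ spans $\cZ$ modulo $\cB$. Let
$\xi\in\cZ$, and write $(1\otimes\partial)\xi=\sum_in_i\otimes f_i$ with
$n_i\in M^N$ and $f_i\in F$. After subtracting $\sum_in_i\wedge z(f_i)\in\cB$,
we may assume that $(1\otimes\partial)\xi=n\otimes1$ with $n\in M^N$. Applying
the augmentation to the second factor shows that $n\in(L-1)C_1$. By
\eqref{eq:magnus}, after multiplying $\xi$ by a positive integer we have
$n=z(w)$ with $w\in N\cap L'$. Now $\xi-\lambda(w)$ is skew and is killed by
$1\otimes\partial$. By Lemma~\ref{lem:wedge}, after multiplying once more it
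equals $\lambda(k)$ for some $k\in K'$. Then $\lambda(wk)=\xi$, and $wk\in D$
by Lemma~\ref{lem:criterion}.
\end{proof}

\begin{lemma}\label{lem:split}
Every $\xi\in\cZ$ can be written as $\xi=\beta-\alpha$ with
$\beta\in C_1^N\otimes_LC_1$ and $\alpha\in\cJ(C_1,M)$.
\end{lemma}

\begin{proof}
The $\Gamma$-modules $C_1^N$ and $C_1/C_1^N$ are free. Hence
$C_1^N\otimes_L-$ is an exact subfunctor of $C_1\otimes_L-$. The element
$(1\otimes\partial)\xi$ lies in $C_1^N\otimes_LC_0$ and is killed by the
augmentation of the second factor. It therefore equals
$(1\otimes\partial)\beta$ for some $\beta\in C_1^N\otimes_LC_1$. The
difference $\alpha=\beta-\xi$ lies in $\cJ(C_1,C_1)$ and is killed by
$1\otimes\partial$. The marking of $M$ is induced from $C_1$, so the last
assertion of Lemma~\ref{lem:free} gives $\alpha\in\cJ(C_1,M)$.
\end{proof}

\begin{proof}[Proof of the main Theorem]
A tilde will mark the objects attached to the presentation $F*F\to G$, with
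the two copies of the basis of $F$ as its basis. Then
$\widetilde C_1=i_0C_1\oplus i_1C_1$, and
\[
 \Delta=i_1-i_0\colon C_1\longrightarrow\widetilde M
\]
is a morphism of marked modules. For $w\in F$ put $v=i_1(w)i_0(w)^{-1}$. Then
\begin{equation}\label{eq:first}
 \widetilde z(v)=\Delta z(w),
\end{equation}
which is the difference formula of \cite{M26}.

Let $w\in D$, and put $\xi=\lambda(w)\in\cZ$. Both $i_0(w)$ and $i_1(w)$ lie
in $\widetilde D$, and hence so does $v$. Since $\xi$ is skew, modulo
$\widetilde\cB$ we have
\[
 \widetilde\lambda(v)\equiv(i_1\otimes i_1)\xi-(i_0\otimes i_0)\xi
 =(1-\tau)\Bigl((\Delta\otimes i_0)\xi
 +\tfrac12(\Delta\otimes\Delta)\xi\Bigr).
\]
Write $\xi=\beta-\alpha$ as in Lemma~\ref{lem:split}. By functoriality,
$(\Delta\otimes\Delta)\xi$ and $(\Delta\otimes i_0)\alpha$ come from
$\cJ(\widetilde M,\widetilde M)$, while $(\Delta\otimes i_0)\beta$ comes from
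$\widetilde M^N\otimes_L\widetilde C_1$. So
$\widetilde\lambda(v)\in\widetilde\cB$, and $v\in\widetilde J$ by
Lemma~\ref{lem:linear}.

Conversely, suppose that $v\in\widetilde J$, so that $v\in\widetilde D$. Let
$\rho\colon\widetilde C_1\to C_1$ be the projection onto the summand $i_1C_1$.
By \eqref{eq:first}, $\rho\widetilde z(v)=z(w)$. Since $v$ lies in
$\widetilde U'\cap\widetilde V'\cap\widetilde L'$, the criterion
\eqref{eq:magnus} gives $w\in N\cap L'$. By \eqref{eq:product} we then have
$(\rho\otimes\rho)\widetilde\lambda(v)=\lambda(w)$. So
$\lambda(w)\in\cJ(C_1,C_1)$, and $w\in D$ by Lemma~\ref{lem:criterion}.

Thus $D/J$ is the equalizer of the two maps $F/J\to(F*F)/\widetilde J$, which
is $\Lim\ F/J$. It is a subgroup of the torsion-free abelian group $N/J$.
\end{proof}

\section{The homological formula}

We keep the notation of Section~2. The complexes $C$, $C^U$, $C^V$ and $C^N$
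are exact in degrees $2$ and $1$, by the choice of the marking on $M$. If
$\mathfrak g$ is the augmentation ideal of $\Q[G]$, then
\[
 H_0(C^U)=\frac{(U-1)\Q[G]}{(U-1)\mathfrak g}=E_U,\qquad
 H_0(C^N)=\frac{(U-1)(V-1)\Q[G]}{(U-1)(V-1)\mathfrak g}=E,
\]
and likewise $H_0(C^V)=E_V$. The group $\Gamma$ acts trivially on $\Q$, $E_U$,
$E_V$ and $E$, and the inclusions among the four complexes induce zero on
these modules. It follows that the homology of the quotient complexes, in
degrees $0,1,2$, is
\[
 C_U\colon\ \Q,\ E_U,\ 0;\qquad C_V\colon\ \Q,\ E_V,\ 0;\qquad
 C_{UV}\colon\ \Q,\ E_U\oplus E_V,\ E.
\]
A morphism of presentations induces quasi-isomorphisms on all these complexes.
They should be viewed as truncated chain complexes of the groups $U/K$, $V/K$
and $UV/K$.

The group $\overline\Gamma$ of \eqref{eq:groups} acts on $C_U\otimes C_V$. The
flip of $F\times F$ induces an involution of $\Theta$. The group
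$\widehat\Theta=\Theta\rtimes\Z/2$ acts on $C_{UV}\otimes C_{UV}$, with the
generator of $\Z/2$ acting as $\sigma$. The inclusion $P\subseteq PP^*$
induces a map between the chain complexes that compute hyperhomology. Let
$\cH_n$ be the homology of its mapping cone, so that there is a long exact
sequence
\[
 \cdots\to H_n(\overline\Gamma;C_U\otimes C_V)\to
 H_n(\widehat\Theta;C_{UV}\otimes C_{UV})\to\cH_n\to
 H_{n-1}(\overline\Gamma;C_U\otimes C_V)\to\cdots.
\]

\begin{theorem}\label{thm:homology}
For all normal subgroups $R,S,T$ of a free group there is an exact sequence
\[
 H_3(\Gamma)\otimes E\longrightarrow\cH_5\longrightarrow(D/J)\otimes\Q
 \longrightarrow H_2(\Gamma)\otimes E\longrightarrow\cH_4.
\]
\end{theorem}

\begin{proof}
For a complex $X$ of marked modules, $1-\sigma$ defines a chain map
\[
 \varphi_X\colon X^N\otimes_LX\longrightarrow\cJ(X,X)^-.
\]
We give its cone the differential
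$d(\beta,\gamma)=(-d\beta,\ d\gamma+\varphi_X\beta)$. The required sequence
will be a part of the long exact sequence of such a cone.

\emph{Step 1.} We show that $H_3(\Cone\varphi_C)\cong\cZ/\cB$.

In both the source and the target of $\varphi_C$, a $2$-cycle is determined by
its component of bidegree $(1,1)$. This is because tensoring over $L$ with the
$\Gamma$-free modules $C_0$ and $C_0^N$ is exact. For the same reason, an
element $\beta\in C_1^N\otimes_LC_1$ is such a component in the source if and
only if $(\partial\otimes\partial)\beta=0$, that is, if and only if
$(1\otimes\partial)\beta\in M^N\otimes_LC_0$.

An element of degree $3$ in the target has the form $\alpha-\tau\alpha$ for a
unique $\alpha\in\cJ(C_1,M)$. The $(1,1)$-component of its boundary is
$-(1+\tau)\alpha$. The cycle of the source given by $\beta$ maps to a cycle
with $(1,1)$-component $(1+\tau)\beta$. Therefore the $3$-cycles of the cone
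are the pairs
\[
 (\beta,\alpha)\in(C_1^N\otimes_LC_1)\times\cJ(C_1,M)
 \quad\text{with}\quad\beta-\alpha\in\cZ.
\]
By Lemma~\ref{lem:split}, the map $(\beta,\alpha)\mapsto\beta-\alpha$ sends
them onto $\cZ$. Its kernel consists of the pairs $(\eta,\eta)$ with
$\eta\in C_1^N\otimes_LM$, and these are exactly the boundaries of the
elements of $C_1^N\otimes_LM$. The other boundaries come from
$\eta\in M^N\otimes_LC_1$ and from skew elements $\kappa\in\cJ(M,M)$. Their
images in $\cZ$ are $\tau\eta-\eta$ and $-\kappa$, which span $\cB$.

\emph{Step 2.} We replace $C$ by a complex of admissible modules.

Every marked module $Y$ receives a map from an admissible module which is
surjective on each of $Y,Y^U,Y^V,Y^N$. To construct it, take generators of
these four modules and use the four markings of $\Q[G]$. Iterating with the
induced marking on kernels, we resolve $M$. This gives a complex $W$ ofadmissible modules, with $W_0=C_0$ and $W_1=C_1$, and a map $W\to C$ which is
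a surjective quasi-isomorphism on each of $W,W^U,W^V,W^N$. It is then a
quasi-isomorphism on $W_U$, $W_V$ and $W_{UV}$ too.

The maps of double complexes
\[
 W^N\otimes_LW\to C^N\otimes_LC,\qquad\cJ(W,W)\to\cJ(C,C)
\]
are surjective, the second by the definition \eqref{eq:J}. In either kernel,
the subcomplex where the first degree is at most $1$ is acyclic, and so is the
subcomplex where the second degree is at most $1$. For the first map this
follows from freeness over $\Gamma$. For the second it follows from the last
assertion of Lemma~\ref{lem:free} and its mirror image. These two subcomplexes
intersect trivially, and the quotient by their sum is concentrated in total
degrees at least $4$. So both maps are isomorphisms on homology in degrees at
most $3$. By Step~1 and Lemma~\ref{lem:linear},
\begin{equation}\label{eq:cone}
 (D/J)\otimes\Q\cong H_3(\Cone\varphi_W).
\end{equation}

\emph{Step 3.} We compute the homology of the source and the target of
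$\varphi_W$.

The complex $W$ is a free resolution of $\Q$, and $W^N$ is a resolution of the
trivial $\Gamma$-module $E$. Hence $H_n(W^N\otimes_LW)=H_n(\Gamma)\otimes E$.

Apply \eqref{eq:four} with $X=Y=W$. The involution $\sigma$ exchanges the two
middle summands and anticommutes with the last map. Taking eigenspaces gives
the exact sequence of complexes
\[
 0\to\cJ(W,W)^-\to(W\otimes_LW)^-\to(W_U\otimes W_V)_{\overline\Gamma}
 \to(W_{UV}\otimes W_{UV})_\Theta^+\to0.
\]
The second term is acyclic. Indeed, $W\otimes W$ is a free resolution of $\Q$
over $\Gamma$, so $\sigma$ is homotopic to the identity on it. By
\eqref{eq:groups}, the modules in $W_U\otimes W_V$ are free over
$\overline\Gamma$, and those in $W_{UV}\otimes W_{UV}$ are free over $\Theta$.
So the last map is, up to a nonzero scalar, the map whose cone defines
$\cH_*$. It follows that $H_n(\cJ(W,W)^-)\cong\cH_{n+2}$. Together with
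\eqref{eq:cone}, this proves the theorem.
\end{proof}

Step~1 and the proof of Lemma~\ref{lem:linear} turn a suitable multiple of any
$3$-cycle into a word in $F$. The words obtained from a basis of
\eqref{eq:cone}, together with $J_0$, generate a subgroup whose isolator is
$D$.

\begin{corollary}\label{cor:distributive}
If $RS\cap ST=LS$, then $J=I$ and \eqref{eq:distributive} holds.
\end{corollary}

\begin{proof}
Here $P=(U\times V)P_0$, so $\overline\Gamma=\Theta=\Gamma$. For
$p=(u,v)\in U\times V$,
\[
 (1-p)(x\otimes y)=(1-u)x\otimes y+ux\otimes(1-v)y.
\]
This identity and its mirror image show that the third line of \eqref{eq:J}
lies in the span of the second, and the second in the span of the first. By
Lemma~\ref{lem:wedge}, the elements \eqref{eq:gen1} and \eqref{eq:gen2} have
powers in $I_0$. Thus $J=I$.

Up to a shift by two, $W^N\otimes_LW$ and $\cJ(W,W)$ compute the hyperhomology
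of $\Gamma$ with coefficients in the total complexes of the two rows
\[
\begin{array}{ccccc}
 W\otimes W&\to&(W_U\otimes W)\oplus(W_V\otimes W)&\to&W_{UV}\otimes W,\\[2pt]
 W\otimes W&\to&(W_U\otimes W_V)\oplus(W_V\otimes W_U)&\to&
 W_{UV}\otimes W_{UV}.
\end{array}
\]
The map $\varphi_W$ is induced by the projection of the first row onto the
second, followed by passage to the eigenspace. So we may replace the square of
$\Gamma$-complexes formed by $W,W_U,W_V,W_{UV}$ with any quasi-isomorphic
square.

First replace the three quotients with the corresponding mapping cones built
from $W,W^U,W^V,W^N$. Then replace these four complexes with their homology
$\Q,E_U,E_V,E$, between which all maps are zero. The result is the square of
inclusions
\[
 \Q\ \subseteq\ \Q\oplus E_U,\ \ \Q\oplus E_V\ \subseteq\
 \cT=\Q\oplus E_U\oplus E_V\oplus E.
\]
The differentials are zero, the action of $\Gamma$ is trivial, $E_U$ and $E_V$
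have degree $1$, and $E$ has degree $2$.

For this square the first row contributes $E\otimes1$. The eigenspace of the
second row contributes the graded symmetric square of $\cT$ modulo
$(\Q\oplus E_U)\cdot(\Q\oplus E_V)$. The former injects into the latter as
$E\cdot1$. The cokernel is $\Lambda^2E_U\oplus\Lambda^2E_V$ in degree $2$,
$(E_U\oplus E_V)\otimes E$ in degree $3$, and $\operatorname{Sym}^2E$ in
degree $4$. By \eqref{eq:cone}, $(D/I)\otimes\Q$ is the part of total degree
$5$ in the tensor product of this cokernel with $H_*(\Gamma)$.
\end{proof}

\begin{corollary}\label{cor:generic}
If $E_U=E_V=0$, then $(D/J)\otimes\Q$ is the relative homology group
$H_5(\widehat\Theta,\overline\Gamma)$. In particular, $D=J$ if $RST/K$ is
locally finite, and \eqref{eq:generic} holds if $U=V=L$.
\end{corollary}

\begin{proof}
In this case $E=0$, and $C_U$, $C_V$ and $C_{UV}$ are resolutions of $\Q$. The
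first assertion is therefore a special case of Theorem~\ref{thm:homology}. If
$RST/K$ is locally finite, then so are $U/K$, $V/K$, $\overline\Gamma$ and
$\widehat\Theta$, and their rational homology vanishes in positive degrees.

Let $U=V=L$, so that all three equal $K$. Then
$\overline\Gamma\cong(RS\cap ST)/S$ is abelian, because $[R,T]\subseteq S$.
Also $P\cap P^*=P_0=K\times K$, whence $\widehat\Theta=\overline\Gamma\wr\Z/2$,
with $\overline\Gamma$ embedded as one factor of the base group. So
$H_*(\widehat\Theta,\overline\Gamma)$ is the graded symmetric square of
$\bigoplus_{i\geq1}\Lambda^i\pi$. Its part of degree $5$ is the right-hand
side of \eqref{eq:generic}.
\end{proof}

Both corrections to $I$ are visible in small rank. Let $F$ be free on $a,b$,
and let $R,S,T$ be the normal closures of $a$, $a^{-1}b$ and $b$. Then
$U=V=L=F'$ and $I=[F'',F']$, and $D=J$ by \eqref{eq:generic}. Since $F'/F''$ is
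free of rank one over $\Z[a^{\pm1},b^{\pm1}]$, the group $F''/I$ consists of
the Laurent polynomials in $a_1,b_1,a_2,b_2$ that change sign when the indices
are exchanged. The elements \eqref{eq:gen2} give the products of all such
polynomials with $(1-a_1b_2)(1-b_1a_2)$. So $D/I$ has infinite rank, although
$F/K\cong\Z^2$ has no homology above degree two.

Finally, let $F$ be free on $a,b,c$, and let $R,S,T$ be the normal closures of
$\{a,b\}$, $\{b,c\}$ and $\{a,c\}$. Corollary~\ref{cor:distributive} applies,
and $\Gamma$, $U/K$ and $V/K$ are infinite cyclic. Here $J=I$, and $D/I$ has
rank one, coming from the last summand of \eqref{eq:distributive}.

\begin{thebibliography}{99}

\bibitem{BD} G.~M.~Bergman and W.~Dicks, \emph{On universal derivations},
J. Algebra \textbf{36} (1975), 193--211.

\bibitem{EM} I.~Emmanouil and R.~Mikhailov, \emph{A limit approach to group
homology}, J. Algebra \textbf{319} (2008), 1450--1461.

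\bibitem{Enright} D.~E.~Enright, \emph{Triangular matrices over group rings},
Ph.D. thesis, New York University, 1968.

\bibitem{CKGupta} C.~K.~Gupta, \emph{Subgroups of free groups induced by
certain products of augmentation ideals}, Comm. Algebra \textbf{6} (1978),
1231--1238.

\bibitem{Gupta} N.~Gupta, \emph{Free group rings}, Contemp. Math.
\textbf{66}, Amer. Math. Soc., Providence, 1987.

\bibitem{GP} N.~Gupta and I.~B.~S.~Passi, \emph{Some properties of Fox
subgroups of free groups}, J. Algebra \textbf{43} (1976), 198--211.

\bibitem{IM} S.~O.~Ivanov and R.~Mikhailov, \emph{A higher limit approach to
homology theories}, J. Pure Appl. Algebra \textbf{219} (2015), 1915--1939.

\bibitem{KS} L.~G.~Kov\'acs and R.~St\"ohr, \emph{Lie powers of relation
modules for groups}, J. Algebra \textbf{326} (2011), 192--200.

\bibitem{Lewin} J.~Lewin, \emph{A matrix representation for associative
algebras. I}, Trans. Amer. Math. Soc. \textbf{188} (1974), 293--308.

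\bibitem{M26} R.~Mikhailov, \emph{Dimension quotients as boundary limits: the
general case}, arXiv:2608.22327.

\bibitem{MP} R.~Mikhailov and I.~B.~S.~Passi, \emph{Narain Gupta's three
normal subgroup problem and group homology}, J. Algebra \textbf{526} (2019),
243--265.

\bibitem{Stohr} R.~St\"ohr, \emph{On Gupta representations of central
extensions}, Math. Z. \textbf{187} (1984), 259--267.

\end{thebibliography}

\end{document}
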